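\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Succinct Interpolation of Density Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Turner, Liu and Rigollet showed that a density estimator with sub-Gaussian pointwise error over a H\"older class can be converted, using only its values, into one that is cheap to store and to query. We determine the best sup-norm risk that such a conversion can guarantee with $B$ bits, up to a factor $1+o(1)$. It is the sum of an explicit noise term and the $B$-th entropy number of the class. This risk is attained with constant query time and an order-optimal number of evaluations of the original estimator. In particular, for smoothness $\beta$ in dimension $d$, the known storage bound drops by a factor $(\log n)^{1+d/(2\beta)}$ and the constant in the risk becomes sharp. As a corollary, a H\"older density can be stored in as many bits as the Kolmogorov entropy of its class and still be evaluated in constant time, with an arbitrarily small relative loss of accuracy.
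\end{abstract}

\section{\uppercase{Introduction}}

Nonparametric density estimators are often costly to keep and to evaluate. Remedies designed for kernel estimators include the fast Gauss transform \citep{GS91}, hashing \citep{CS17}, coresets \citep{PT20} and interpolation \citep{Jon89,Kog98}. \citet{TLR} observed that for a smooth density, nothing needs to be known about how the estimator $\hat f$ was built. A pointwise error bound suffices to replace it by a piecewise polynomial $\tilde f$ that is small, fast and nearly as accurate. In this paper we ask how good such a conversion can be, and we find the exact asymptotic trade-off between storage and risk. Our construction keeps their interpolant as a coarse first layer and describes what remains with a variable-length code that can be read locally.

\subsection{Background and related work}

Let $X_1,\dots,X_n$ be drawn independently from a density $f$ in the H\"older class $\cP=\cP_{\mathcal H}(\beta,L)$ on $[0,1]^d$. The minimax rate is $n^{-\beta/(2\beta+d)}$ at a point and $(\log n/n)^{\beta/(2\beta+d)}$ in the sup norm \citep{Sto83,KN99,Tsy09}. By \citet{KT59}, describing $f$ to accuracy $\delta$ takes $\Theta(\delta^{-d/\beta})$ bits.

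This order of bits is attained by multiscale coders \citep{BM00,CDDD01}, which sum over all scales to evaluate a point, and for $\beta\le1$ by the neural networks of \citet{CWW26}. In regression, \citet{MR24} attain the sup-norm rate with memory of optimal order and a prediction time proportional to the number of parameters. These results do not identify leading constants.

The closest sharp result is due to \citet{ZL18}, who extend Pinsker's theorem to estimators stored in $B$ bits. They treat $L_2$ loss over Sobolev ellipsoids in white noise, their encoder sees the data, and evaluation time is not part of their problem. We treat the sup norm, see only a black box whose errors may be arbitrarily dependent, and require constant query time. We know of no earlier sharp bound in this model, nor of an improvement of the theorem of \citet{TLR} under its own assumption.

Several of our tools are borrowed. Codes that can be read locally go back to \citet{Lup61}. The pointers and lookup tables we use are standard in succinct data structures \citep{Jac89,FV07}, and treating atypical blocks separately is common in locally decodable compression \citep{MCW15,TBW18}. We also use the greedy covering argument of \citet{Ste74} and \citet{Lov75}. The main new steps are that the local entropies of a H\"older class add up with no loss in the leading constant (Lemma~\ref{lem:add}), and that noise and quantization errors can be forced to add (Section~\ref{sec:lower}).

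\subsection{Results}

Throughout, $\beta$, $d$ and $L$ are fixed, and $L$ exceeds the smallest constant for which $\cP$ is nonempty. We work under the hypothesis of \citet{TLR}.

\begin{assumption}\label{ass}
With $\eps=c^*n^{-\beta/(2\beta+d)}$ for a constant $c^*>0$, the estimator $\hat f$ satisfies
\[
\p_f\big[|\hat f(y)-f(y)|>t\big]\le 2e^{-t^2/\eps^2}
\qquad\text{for all } f\in\cP,\ y\in[0,1]^d,\ \eps\le t\le1 .
\]
\end{assumption}

A \emph{$B$-bit converter} consists of an encoder and a decoder. The encoder evaluates $\hat f$, has no access to the sample, and writes $B$ bits. The decoder is a fixed map that computes $\tilde f(x)$ from these bits and $x$. We judge a converter by its risk, storage, query time and preprocessing time.

Let $H(\delta)$ be the base-two logarithm of the least number of closed sup-norm balls of radius $\delta$ that cover $\cP$. Define
\[
\nu=\frac{d}{2\beta+d},\qquad
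\sigma_n=\eps\sqrt{\nu\log n},\qquad
B_n=\frac{n^{\nu}}{(\log n)^{d/(2\beta)}},\qquad
e_B=\inf\{\delta>0:H(\delta)\le B\}.
\]
The entropy number $e_B$ is the best accuracy achievable with $B$ bits when $f$ is known and computation is free. It is of order $B^{-\beta/d}$ (Section~\ref{sec:KT}), so $e_B\asymp\sigma_n$ when $B\asymp B_n$.

The converter of \citet{TLR} makes $O(n^\nu)$ evaluations, stores $O(n^\nu\log n)$ bits and has query time $O(\log n)$. Its risk bound is $\tilde c\sqrt{\log n}\,n^{-\beta/(2\beta+d)}$, where $\tilde c>10\binom{\ell+d}{\ell}^3(2\ell)^{2\ell}c^*$ and $\ell$ is the largest integer below $\beta$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\eta>0$. There are $n_0$, $B_0$ and $C_\eta$ such that for all $n\ge n_0$ and $B\ge B_0$ there is a deterministic $B$-bit converter with the following properties. Let $\hat f$ satisfy Assumption~\ref{ass} and take time $Q\ge1$ to evaluate. Then $\tilde f$ is constructed in time $C_\eta Q\min(B,B_n)$ from at most $C_\eta\min(B,B_n)$ evaluations of $\hat f$, can be queried in $O(1)$ word operations, and satisfies
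\[
\sup_{f\in\cP}\E_f\norm{\tilde f-f}_\infty\le(1+\eta)(\sigma_n+e_B).
\]
In particular, $O_\eta(B_n)$ bits and evaluations suffice for a risk of at most
\[
(1+\eta)\,c^*\sqrt{\tfrac{d}{2\beta+d}}\;\sqrt{\log n}\;n^{-\beta/(2\beta+d)} .
\]
\end{theorem}

Storage thus falls by a factor $(\log n)^{1+d/(2\beta)}$ and preprocessing by $(\log n)^{d/(2\beta)}$, while $\tilde c$ is replaced by a constant smaller than $c^*$. A query reads $O(\log n)$ bits, as before. The risk and the number of evaluations cannot be improved.

\begin{theorem}\label{thm:lower}
There are $c_0,c>0$, depending on $\beta,d,L$, such that the following holds when $c^*\ge c_0$.
\begin{enumerate}
\item[(i)] For every $\eta>0$ and all large $n$, there is a randomized estimator $\hat f$, based on $n$ observations and satisfying Assumption~\ref{ass}, for which every $B$-bit converter has
\[
\sup_{f\in\cP}\E_f\norm{\tilde f-f}_\infty\ge(1-\eta)(\sigma_n+e_B).
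\]
This holds for all $B\le\infty$, with $e_\infty=0$, even if the encoder is randomized and sees all of $\hat f$.
\item[(ii)] There is a kernel estimator satisfying Assumption~\ref{ass} for which every converter that makes at most $q$ evaluations, $1\le q\le cn^\nu$, has worst-case risk at least $cq^{-\beta/d}$. The evaluations may be adaptive and randomized.
\end{enumerate}
\end{theorem}

Hence the best risk that can be guaranteed is $(1+o(1))(\sigma_n+e_B)$ as $n,B\to\infty$, and a risk of order $\sigma_n$ requires $\Omega(B_n)$ bits and $\Omega(B_n)$ evaluations. Note that $\sigma_n$ exceeds the sup-norm minimax rate by a power of $\log n$, so no converter is rate optimal. This gap closes if the estimator may be refitted on subsamples, even under a much weaker hypothesis.

\begin{theorem}\label{thm:refit}
Suppose that an estimator $\hat f_m$ can be fitted to any $m$ observations, and that $\p_f[|\hat f_m(y)-f(y)|>c^*m^{-\beta/(2\beta+d)}]\le1/4$ for all $m$, $f\in\cP$ and $y$. From $O(\log n)$ fits on disjoint subsamples, each evaluated at $O((n/\log n)^\nu)$ points, one can construct $\tilde f$ that takes $O((n/\log n)^\nu)$ bits, has $O(1)$ query time, and has sup-norm risk $O((\log n/n)^{\beta/(2\beta+d)})$.
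\end{theorem}

Unlike the bounds of \citet{TLR}, ours are asymptotic, and we do not track how $n_0$, $B_0$ and $C_\eta$ depend on $\beta$, $d$ and $\eta$. The converter of Theorem~\ref{thm:main} has built into it a finite code that does not depend on $n$ or $B$, and a resolution chosen according to $e_B$. We prove that they exist, but we do not compute them. They are needed only for the sharp constant: the improved orders, and Theorem~\ref{thm:refit}, come from the explicit construction of Lemma~\ref{lem:layer}.

\subsection{Setup and notation}

Put $\alpha=\beta-\ell\in(0,1]$ and $\rho=d/\beta$, so that $\sigma_n^{-\rho}\asymp B_n$. For a function $g$ on a convex set $S$, let $\norm{g}_S=\sup_S|g|$ and
\[
[g]_S=\max_{|s|=\ell}\ \sup_{x\ne y\in S}\frac{|D^sg(x)-D^sg(y)|}{|x-y|_2^{\alpha}},\qquad [g]=[g]_{\R^d}.
\]
The class $\cP$ consists of the probability densities supported on $[0,1]^d$ with $[f]\le L$. Our condition on $L$ gives a density with $[f]<L$. Mixing it with a small multiple of a smooth density, we fix $f_0\in\cP$ that is positive on $(0,1)^d$ and has $L_0:=[f_0]<L$. We set $\hat f=0$ outside the unit cube. The class $\cP$ is uniformly bounded, and we always clip $\tilde f$ to its range, which cannot increase the error.

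Time is counted on a word RAM with words of $\Theta(\log n)$ bits. Real numbers are carried to a high fixed power of the target accuracy. The resulting errors are negligible against the slack in our estimates, and we do not display them. The constants $C,c$ change from line to line and depend only on $\beta,d,L,f_0,c^*$, unless a subscript shows otherwise. Standard facts on H\"older functions are collected in the Appendix.

\section{\uppercase{Succinct interpolation of density estimators}}

We first record what Assumption~\ref{ass} says about a finite set of evaluations.

\begin{lemma}\label{lem:max}
Fix points $y_1,\dots,y_q$ with $2q\le n^\nu$, and let $Z=\max_i|\hat f(y_i)-f(y_i)|$. For large $n$, we have $\E_f\min(Z,1)\le\sigma_n+\eps$, and $\p_f[Z>t]\le n^{-2}$ whenever $\eps\sqrt{3\log n}\le t\le1$.
\end{lemma}

\begin{proof}
A union bound gives $\p_f[Z>t]\le n^\nu e^{-t^2/\eps^2}$ for $\eps\le t\le1$, which proves the second claim. Since $e^{-\sigma_n^2/\eps^2}=n^{-\nu}$, the integral of this bound over $t\ge\sigma_n$ is at most $\eps^2/(2\sigma_n)\le\eps$.
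\end{proof}

Let $\delta$ be the accuracy that the storage budget allows, and let $R$ be a large constant.

\medskip\noindent\textbf{Construction of $\tilde f$} (\textit{informal}):
\begin{enumerate}
\item \textsc{Interpolate}: Cut the cube into blocks of side $R\delta^{1/\beta}$. On each block, store a polynomial that approximates $f$ to within $O(R^\beta\delta)$.
\item \textsc{Mesh}: Evaluate the difference between $\hat f$ and this polynomial on a fine mesh.
\item \textsc{Encode}: On each block, store the shortest word of a fixed code that reproduces these values to within about $\delta$.
\end{enumerate}
\textbf{Return} the polynomial plus the decoded value at a nearby mesh point.
\medskip

The first step takes $O(1)$ bits per block, a negligible share when $R$ is large. The third step corrects whatever noise the interpolation has amplified, so the error is about $\delta+Z$. Noise comparable to $\delta$ reaches very few blocks, so it barely lengthens the code. The main task is to show that the words have total length about $H(\delta)$.

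\subsection{Interpolation and coding on blocks}\label{sec:code}

For $b>0$, a \emph{block} is a cube $I=x_I+[0,b]^d$, $x_I\in b\Z^d$, whose interior meets $[0,1]^d$. For small $b$ there are at most $2b^{-d}$ blocks.

\begin{lemma}\label{lem:layer}
There is a constant $A$ such that, for small $b$, one can build a structure of $Cb^{-d}$ bits from $Cb^{-d}$ evaluations of $\hat f$ at fixed points and $Cb^{-d}$ further operations, with the following properties. Given a block $I$, it returns a polynomial $p_I$ of degree at most $\ell$ in $O(1)$ time. If all evaluations are within $b^\beta$ of $f\in\cP$, then $\norm{f-p_I}_I\le Ab^\beta$ for every $I$.
\end{lemma}

\begin{proof}
Say that a cube of the grid $2^jb\Z^d$ has level $j$. We choose $J$ below, with $2^{Jd}\asymp\log(1/b)$. Cover $[0,1]^d$ by cubes of level $J$ and consider all their dyadic subcubes down to level $0$. There are $O(b^{-d})$ of them. On each such cube $S$, write polynomials in the coordinates that identify $S$ with $[0,1]^d$.

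As in \citet{TLR}, let $q_S$ interpolate $\hat f$ on the principal lattice $\{z\in\ell^{-1}\Z^d_{\ge0}:\sum_i z_i\le1\}$, or at one point if $\ell=0$. Values on this lattice determine a unique polynomial of degree at most $\ell$ \citep{Nic72,CY77}. Put $\Delta_j=2^{\lceil j\beta\rceil}b^\beta$, and suppose that all evaluations are within $b^\beta$ of $f$. Interpolation is a fixed linear map that reproduces polynomials, so Lemma~\ref{lem:holder}(a) gives $\norm{f-q_S}_S\le C\Delta_j$ at level $j$.

At level $J$, obtain $p_S$ by rounding the coefficients of $q_S$ to multiples of $\Delta_J$. As $f$ is bounded, this takes $O(\log(1/b))$ bits. If $S$ has level $j<J$ and parent $S'$, round the coefficients of $q_S-p_{S'}$ to multiples of $\Delta_j$, and add this correction to $p_{S'}$ to obtain $p_S$. At every level $\norm{p_S-q_S}_S\le C\Delta_j$, and so $\norm{f-p_S}_S\le C\Delta_j$. It follows that $\norm{q_S-p_{S'}}_S\le C\Delta_j$, so each correction is described by $O(1)$ bounded integers. If the evaluations are inaccurate and an integer falls outside its allotted range, we store zero.

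The corrections inside one cube of level $J$ form a string of at most $C_12^{Jd}$ bits. Take $J$ maximal with $C_12^{Jd}\le\frac12\log_2(1/b)$. For every possible string and every position of a block in the cube, tabulate the sum of the corrections that apply to that block. Its coefficients are $b^\beta$ times dyadic rationals of $O(J)$ bits. The table therefore takes $b^{-1/2}\log^{O(1)}(1/b)=o(b^{-d})$ space and time, and one lookup plus the polynomial at level $J$ gives $p_I$. Each cube of level $J$ costs $O(2^{Jd})$ bits, which is $O(1)$ per block.
\end{proof}

Taking $b^\beta=\eps\sqrt{3\log n}$ and applying Lemma~\ref{lem:max} already gives risk $O(\sigma_n)$ with $O(B_n)$ bits and evaluations. For the sharp constant we need the code.

Fix $\theta\in(0,1/10]$ and an integer $r\ge4$. Put $R=r^3$, $\Omega=[0,R]^d$, $\Omega^\circ=[r^2,R-r^2]^d$ and
\[
\cW=\{w:\ [w]_\Omega\le L,\ \norm{w}_\Omega\le AR^\beta\}.
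\]
Let $h=\delta^{1/\beta}$ and $b=Rh$. Whenever $\norm{f-p_I}_I\le Ab^\beta$, the rescaled residual
\begin{equation}\label{eq:w}
w_I(z)=\delta^{-1}(f-p_I)(x_I+hz),\qquad z\in\Omega,
\end{equation}
belongs to $\cW$.

By Lemma~\ref{lem:holder}(c), we can partition $\cW$ into at most $2^{CR^d/r}$ nonempty sets $\cW_\tau$ of diameter at most $r^\beta$. We call $\tau$ the \emph{type}. Let $N_\tau$ be the least number of balls of radius $1$ for $\norm{\cdot}_{\Omega^\circ}$ that cover $\cW_\tau$. The same lemma gives $\log_2N_\tau\le CR^d$. The margin $\Omega\setminus\Omega^\circ$ consists of at most $2dr^{d-1}$ cubes of side $r^2$, so covering $\cW$ at radius $1$ on the margin takes $CR^d/r$ bits. We name the type, then a ball for $\Omega^\circ$, then a ball for the margin. This gives a prefix-free code in which each $w\in\cW_\tau$ is within $1$ on $\Omega$ of a function whose word has length at most
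\begin{equation}\label{eq:len}
\log_2N_\tau+CR^d/r .
\end{equation}
The following lemma, proved in Section~\ref{sec:add}, bounds the sum of these lengths.

\begin{lemma}\label{lem:add}
Let $r\ge r_0(\theta)$ and $\delta\le\delta_0(\theta,r)$. Let $f\in\cP$, and let the polynomials $p_I$ of degree at most $\ell$ satisfy $\norm{f-p_I}_I\le Ab^\beta$. If $\tau(I)$ denotes the type of $w_I$, then
\[
\sum_I\log_2N_{\tau(I)}\le H\big((1-\theta)^2\delta\big)+C\theta\delta^{-\rho}.
\]
\end{lemma}

It remains to discretize the code. The set $\cW$ is equicontinuous, so we can cut $\Omega$ into equal subcubes on each of which every $w\in\cW$ oscillates by at most $\theta$. Let the mesh $G$ contain one point of each subcube, and let $u(z)\in G$ be the point of the subcube that contains $z$. A \emph{letter} is a map $a:G\to\theta\Z$ with $|a|\le(A+2)R^\beta$.

Each word above now names the letter obtained by restricting its function to $G$ and rounding. We prefix these \emph{regular} words by $0$. We also give every letter an \emph{escape} word, consisting of $1$ and a fixed-length index. The result is a finite prefix-free code that depends on neither $n$ nor $\delta$. Let $\Lambda$ be the length of its longest word.

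\medskip\noindent\textbf{Construction of $\tilde f$} (\textit{formal version}):
\begin{enumerate}
\item \textsc{Interpolate}: Build the structure of Lemma~\ref{lem:layer} with $b=Rh$.
\item \textsc{Mesh}: For each block $I$ and each $u\in G$, compute $y_I(u)=\delta^{-1}(\hat f-p_I)(x_I+hu)$.
\item \textsc{Encode}: For each block $I$, store a shortest word whose letter $a_I$ satisfies $\max_G|a_I-y_I|\le1+2\theta$.
\end{enumerate}
\textbf{Return} $\tilde f(x)=p_I(x)+\delta\,a_I\big(u((x-x_I)/h)\big)$ for $x\in I$. If some block has no admissible word, or if the whole structure would exceed $B$ bits, then \emph{fall back}: discard the words, set a flag, and return $p_I(x)$.

\subsection{Proof of Theorem~\ref{thm:main}}

It suffices to take $\eta\le1/10$ and prove the bound with $1+C\eta$ in place of $1+\eta$.

\emph{Parameters.} Lemma~\ref{lem:growth} below gives $c_\eta>0$ such that $H((1-\eta)t)\ge H(t)+c_\eta t^{-\rho}$ for small $t$. Choose $\theta\le\eta$ to be a sufficiently small multiple of $c_\eta$. Then choose $r\ge\max(r_0(\theta),1/\theta)$ with $R^\beta\eta\sqrt\nu\ge\sqrt3$. Finally, choose $\delta$ such that $1/h$ is an integer and
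\[
1+4\eta\le\frac{\delta}{\max(e_B,\eta\sigma_n)}\le1+5\eta .
\]
For large $n_0$ and $B_0$ this is possible, and $\delta$ is as small as we wish. Since $(1-\eta)(1-\theta)^2(1+4\eta)>1$, we have $H((1-\eta)(1-\theta)^2\delta)\le B$. Therefore
\begin{equation}\label{eq:budget}
H\big((1-\theta)^2\delta\big)+c_\eta\delta^{-\rho}\le B .
\end{equation}
Together with $\delta\ge\eta\sigma_n$, this gives $\delta^{-\rho}\le C_\eta\min(B,B_n)$.

\emph{Time.} Each block needs $O_\eta(1)$ evaluations and operations, which gives the preprocessing bounds. For queries we use the indexing of \citet{Jac89} and \citet{FV07}. Let $N$ be the number of blocks and $t=\lceil\sqrt{\log N}\rceil$. Concatenate the words. Record the position of every $t^4$-th word, and the position of every $t$-th word relative to the last such mark. For every string of $t\Lambda$ bits and every $i\le t$, tabulate the $i$-th letter decoded from that string. These data take
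\[
O_\eta\big(Nt^{-4}\log N+Nt^{-1}\log t+t2^{t\Lambda}\big)=o(N)
\]
bits, are built in $O_\eta(N)$ time, and give $a_I(u)$ in $O(1)$ operations.

Everything other than the words, including the code itself, thus occupies $Cb^{-d}+o(N)\le C\theta\delta^{-\rho}$ bits. By \eqref{eq:budget}, the fallback structure always fits in $B$ bits.

\emph{The fallback is rare.} Let $Z$ be the largest error among all evaluations, and let $\mathcal E=\{Z\le b^\beta\}$. There are $O_\eta(B_n)=o(n^\nu)$ evaluations, and $\eps\sqrt{3\log n}\le b^\beta\le1$. So Lemma~\ref{lem:max} applies and $\p_f[\mathcal E^c]\le n^{-2}$.

On $\mathcal E$, every $w_I$ lies in $\cW$ and $|y_I|\le(A+1)R^\beta$, so every block has an admissible escape word. Call a block \emph{noisy} if $|\hat f-f|>\theta\delta$ at one of its mesh points. If $I$ is not noisy, then $\max_G|y_I-w_I|\le\theta$. The regular word of $w_I$ is then admissible, because its letter is within $1+\theta$ of $w_I$ on $G$. By \eqref{eq:len}, Lemma~\ref{lem:add} and $r\ge1/\theta$, the blocks that are not noisy use at most $H((1-\theta)^2\delta)+C\theta\delta^{-\rho}$ bits.

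A given block is noisy with probability at most $2|G|e^{-\theta^2\delta^2/\eps^2}\le2|G|n^{-\theta^2\eta^2\nu}$, and it uses at most $\Lambda$ bits. By Markov's inequality, the noisy blocks use at most $\theta\delta^{-\rho}$ bits with probability $1-o(1)$ as $n\to\infty$, uniformly in $f$ and $B$. When this holds together with $\mathcal E$, the whole structure fits in $B$ bits, by \eqref{eq:budget} and the choice of $\theta$. So the fallback has probability $o(1)$.

\emph{Risk.} Suppose that $\mathcal E$ holds and there is no fallback. For $x=x_I+hz\in I$ and $u=u(z)$,
\[
|\tilde f(x)-f(x)|\le\delta\big(|a_I(u)-y_I(u)|+|y_I(u)-w_I(u)|+|w_I(u)-w_I(z)|\big)\le(1+3\theta)\delta+Z .
\]
If $\mathcal E$ holds and we fall back, the error is at most $AR^\beta\delta$. On $\mathcal E^c$ it is at most $C$, by clipping. Since $Z\le1$ on $\mathcal E$, Lemma~\ref{lem:max} gives
\[
\E_f\norm{\tilde f-f}_\infty\le(1+3\theta)\delta+\sigma_n+\eps+o(1)AR^\beta\delta+Cn^{-2}\le(1+C\eta)(\sigma_n+e_B).
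\]
For the last assertion of the theorem, take $B=O_\eta(B_n)$ so large that $e_B\le\eta\sigma_n$. \qed

\subsection{Additivity of the local entropies}\label{sec:add}

Functions of the same type can be exchanged independently on all blocks, at almost no cost in the H\"older constant. The reason is that a cutoff replaces the top derivatives by convex combinations, up to small terms.

\begin{lemma}\label{lem:glue}
Let $[g]\le L$. For finitely many cubes $I$ of the grid $R\Z^d$, let $g_I$ satisfy $[g_I]_I\le L$ and $\norm{g_I-g}_I\le r^\beta$. Then there is a function $F$ that equals $g_I$ on the translate of $\Omega^\circ$ in $I$, equals $g$ outside these cubes, and satisfies $\norm{F-g}_\infty\le r^\beta$ and $[F]\le L+Cr^{-\alpha}$.
\end{lemma}

\begin{proof}
Take a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $\Omega^\circ$, supported in $[r^2/2,R-r^2/2]^d$, and with $|D^s\chi|\le Cr^{-2|s|}$ for $|s|\le\ell+1$. Let $\chi_I$ be its translate to $I$. Put $u_I=g_I-g$ and $F=g+\sum_I\chi_Iu_I$. Only the bound on $[F]$ needs proof.

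Lemma~\ref{lem:holder}(b), applied on subcubes of side $r$, gives $\norm{D^su_I}_I\le Cr^{\beta-|s|}$ for $|s|\le\ell$. For $|s|=\ell$, write
\[
D^sF=M+E,\qquad M=D^sg+\sum_I\chi_ID^su_I,
\]
where $E$ collects the Leibniz terms in which a cutoff is differentiated. A term with $j\ge1$ derivatives on the cutoff is bounded by $Cr^{-2j}r^{\alpha+j}\le Cr^{\alpha-1}$, and its gradient by $Cr^{\alpha-2}$. Hence
\[
|E(x)-E(y)|\le Cr^{\alpha-1}\min(1,|x-y|_2/r)\le Cr^{-1}|x-y|_2^\alpha .
\]
If $x$ and $y$ lie in the same cube $I$ of the family, then
\begin{align*}
M(x)-M(y)={}&(1-\chi_I(x))\big(D^sg(x)-D^sg(y)\big)+\chi_I(x)\big(D^sg_I(x)-D^sg_I(y)\big)\\
&+(\chi_I(x)-\chi_I(y))D^su_I(y).
\end{align*}
The first line is at most $L|x-y|_2^\alpha$ in absolute value. The second is at most $C(|x-y|_2/r^2)^\alpha r^\alpha=Cr^{-\alpha}|x-y|_2^\alpha$.

Otherwise, either all cutoffs vanish at both points, or $|x-y|_2\ge r^2/2$. In both cases $M-D^sg$ changes by at most $Cr^{-\alpha}|x-y|_2^\alpha$, because it is bounded by $Cr^\alpha$.
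\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:add}]
We first find, within each type, a set that no ball covers well. Let $V_\tau\subset\cW_\tau$ be a $\theta$-net with $\log|V_\tau|\le C_\theta R^d$, and put $\pi_\tau=(2+\log|V_\tau|)/N_\tau$. We claim that some nonempty $V'_\tau\subset V_\tau$ has at most a fraction $\pi_\tau$ of its elements in any ball of radius $1-\theta$ for $\norm{\cdot}_{\Omega^\circ}$.

If not, then $\pi_\tau<1$, and we can repeatedly remove more than a fraction $\pi_\tau$ of the remaining points with one ball. This covers $V_\tau$ with at most $1+\pi_\tau^{-1}\log|V_\tau|<N_\tau$ balls. Enlarged to radius $1$, they cover $\cW_\tau$, which contradicts the definition of $N_\tau$.

Next we embed a product of these sets in $\cP$. Call a block \emph{interior} if it lies in $[\theta,1-\theta]^d$, and let $v=(v_I)$ range over the product of the sets $V'_{\tau(I)}$ over interior blocks. Since $v_I$ and $w_I$ have the same type, $\norm{v_I-w_I}_\Omega\le r^\beta$. Apply Lemma~\ref{lem:glue} to $g(z)=f(hz)/\delta$, replacing $w_I$ by $v_I$ on each interior block, and scale back. We obtain a function $F_v$ that equals $f$ outside the interior blocks and satisfies
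\[
F_v(x_I+hz)=p_I(x_I+hz)+\delta v_I(z)\ \ (z\in\Omega^\circ),\qquad
\norm{F_v-f}_\infty\le r^\beta\delta,\qquad [F_v]\le L+Cr^{-\alpha}.
\]
Fix a smooth density $\psi$ with compact support in $(0,\theta)^d$, and set
\[
\bar F_v=(1-\theta)\Big(F_v-\psi\int(F_v-f)\Big)+\theta f_0 .
\]
This function integrates to one. For large $r$ and then small $\delta$,
\[
[\bar F_v]\le L-\theta(L-L_0)+Cr^{-\alpha}+r^\beta\delta[\psi]\le L .
\]
It differs from $(1-\theta)f+\theta f_0$ by $O_{\theta,r}(\delta)$, and only on $[\theta,1-\theta]^d\cup\operatorname{supp}\psi$, where $f_0$ is bounded away from zero. So $\bar F_v\ge0$ for small $\delta$, and $\bar F_v\in\cP$.

For $z\in\Omega^\circ$ and $I$ interior, $\bar F_v(x_I+hz)$ equals $(1-\theta)\delta v_I(z)$ plus a term that does not depend on $v$. A ball of radius $(1-\theta)^2\delta$ therefore contains $\bar F_v$ for at most a fraction $\prod_I\pi_{\tau(I)}$ of all $v$. There are at most $2\delta^{-\rho}R^{-d}$ blocks, so
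\[
H\big((1-\theta)^2\delta\big)\ge\sum_{I\text{ interior}}\log_2N_{\tau(I)}-2\delta^{-\rho}R^{-d}\log_2(2+C_\theta R^d).
\]
The last term is at most $\theta\delta^{-\rho}$ for large $r$. Finally, at most $C\theta\delta^{-\rho}R^{-d}$ blocks are not interior, and each has $\log_2N_{\tau(I)}\le CR^d$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:refit}}

We combine Lemma~\ref{lem:layer} with the median device of \citet{NY83}, which \citet{HLMV20} apply to kernel estimators. Fit the estimator to $k=\lceil24\log n\rceil$ disjoint subsamples of size $m=\lfloor n/k\rfloor$, and let $\hat f$ be the pointwise median of the fits. Define $b$ by $b^\beta=c^*m^{-\beta/(2\beta+d)}$.

If $|\hat f(y)-f(y)|>b^\beta$, then at least half of the fits err by more than $b^\beta$ at $y$. By Hoeffding's inequality this has probability at most $e^{-k/8}\le n^{-3}$. Lemma~\ref{lem:layer} uses $Cb^{-d}=O((n/\log n)^\nu)$ bits and points. For large $n$, all its evaluations are therefore within $b^\beta$ of $f$ with probability at least $1-n^{-2}$. After clipping, the risk is at most $Ab^\beta+Cn^{-2}$. \qed

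\section{\uppercase{Lower bounds}}\label{sec:lower}

We construct an estimator that occasionally adds a wide, flat bump of height nearly $\sigma_n$, in such a way that the bump cannot be told apart from a feature of $f$. The bumps then land on top of the quantization error.

Let $g_1$ and $g_2$ be the kernel estimators of Lemma~\ref{lem:kde} with bandwidths $b_1=n^{-1/(2\beta+d)}$ and $b_2=(\log n/n)^{1/(2\beta+d)}$. Note that
\[
nb_1^d=(c^*/\eps)^2,\qquad nb_2^d=(c^*/\eps)^2(\log n)^\nu .
\]
With $c_1,C_1$ from that lemma, we take $c_0=\max(2C_1,\sqrt{12/c_1})$.

\subsection{An estimator that hides its errors}

Fix $\eta\le1/10$, and let $\theta\le\eta$ be small in terms of $\eta$. Choose $W\sim\sigma_n^{1/\beta}\log^2n$ with $1/W$ an integer. The \emph{cells} are the $N$ cubes of the grid $W\Z^d$ that lie in $[\theta,1-\theta]^d$. Then $N=n^{\nu-o(1)}$ and $N=o(\sigma_n^{-\rho})$.

Take a smooth $\phi$ with compact support in $(0,1)^d$, $\int\phi=0$ and $|\phi|\le1$. We also require $|\phi|=1$ on a set $\Gamma$ of volume at least $1-\theta$ that is a union of cubes of a grid $K^{-1}\Z^d$, for an integer $K=K(\theta)$. A suitable plateau function that is odd under $x_1\mapsto1-x_1$ will do. Let $\phi_j$ and $\Gamma_j$ be the copies of $\phi$ and $\Gamma$ in cell $j$, and put
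\[
\gamma=(1-2\eta)\sigma_n,\qquad \Phi_v=\gamma\sum_{j=1}^Nv_j\phi_j .
\]
For bounded $|v|_\infty$, Lemma~\ref{lem:holder}(d) gives $[\Phi_v]=o(1)$, and clearly $\norm{\Phi_v}_\infty=o(1)$.

Let $\xi_1,\dots,\xi_N$ be independent of each other and of the sample. Each takes the values $1$ and $-1$ with probability $\pi=\frac12n^{-(1-\eta)^2\nu}$ apiece, and is $0$ otherwise. Keep each $X_i$ with probability $1/2$, and otherwise replace it by a fresh draw from the density $f_0+\Phi_\xi$. Given $\xi$, the new sample is i.i.d.\ with density
\[
g=\tfrac12(f+f_0+\Phi_\xi),
\]
which lies in $\cP$ for large $n$. Compute $g_1$ and $g_2$ from the new sample. Put $\omega=C_1b_2^\beta=o(\sigma_n)$, let $\check g$ be $g_1$ clipped pointwise to $[g_2-\omega,g_2+\omega]$, and define
\[
\hat f=2\check g-f_0,\qquad\text{so that}\qquad \hat f-f=\Phi_\xi+2(\check g-g).
\]

\begin{lemma}\label{lem:valid}
For large $n$, the estimator $\hat f$ satisfies Assumption~\ref{ass}.
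\end{lemma}

\begin{proof}
All functions are evaluated at a fixed point $y$, and Lemma~\ref{lem:kde} is applied conditionally on $\xi$.

Let $\eps\le t\le(1-\eta)\sigma_n$. Then $\p[\Phi_\xi\ne0]\le2\pi\le e^{-t^2/\eps^2}$. The value $\check g$ lies between $g_1$ and $g_2$, and it is at least as close to $g$ as $g_1$ is when $|g_2-g|\le\omega$. So $|\check g-g|>t/2$ forces $|g_1-g|>t/2$ or $|g_2-g|>\max(t/2,\omega)$. Since $c^*\ge c_0$, this has probability at most $4e^{-3t^2/\eps^2}\le e^{-t^2/\eps^2}$. Adding the two bounds gives the claim.

Now let $(1-\eta)\sigma_n<t\le1$. Then $|\Phi_\xi|\le\gamma\le(1-\eta)t$. So $|\hat f-f|>t$ forces $|g_2-g|>\eta t/2-\omega\ge\eta t/4$, and $\eta t/4\ge\omega$. This has probability at most $2\exp(-c_1nb_2^d\eta^2t^2/16)$, which is at most $2e^{-t^2/\eps^2}$ for large $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\emph{Part (i).} We prove the bound with $1-C\eta$ in place of $1-\eta$. Suppose first that $B<\infty$, and let $\mathcal D$ be the set of at most $2^B$ functions that the decoder can output. Some $f\in\cP$ is at distance more than $(1-\eta)e_B$ from all of them. This settles the case $e_B>\sigma_n/\eta$.

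Assume then that $e_B\le\sigma_n/\eta$, and put $\delta=(1-\eta)^2e_B$. Since $H((1-\eta)e_B)>B$, Lemma~\ref{lem:growth} gives a constant $c'_\eta>0$, independent of $\theta$, such that
\begin{equation}\label{eq:excess}
H(\delta)\ge B+c'_\eta\delta^{-\rho}.
\end{equation}
Let $m=\lceil4/\theta^2\rceil$. For $F\in\cP$ and $v\in\Z^N$, define
\[
f_{F,v}=(1-\theta)F+\theta f_0+\Phi_v .
\]
For large $n$, this lies in $\cP$ whenever $|v|_\infty\le m+1$. Call cell $j$ \emph{poor} for $(F,v,u)$ if $\norm{u-f_{F,v}}_{\Gamma_j}>(1-\theta)\delta$.

We claim that there is an $F\in\cP$ for which every $u\in\mathcal D$ and every $v$ with $|v|_\infty\le m+1$ have at least $\theta N$ poor cells. Suppose not. Then each $F$ has a pair $(u,v)$ with fewer than $\theta N$ poor cells. Naming this pair and its set of poor cells takes $B+O_\theta(N)=B+o(\delta^{-\rho})$ bits. It determines $F$ to within $\delta$ on $\Gamma_j$ for every cell $j$ that is not poor.

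The rest of $[0,1]^d$ has volume at most $C\theta$ and is a union of cubes of side $W/K$. As $\delta\le\sigma_n/\eta$, the choice of $W$ ensures that $(W/K)^d\delta^{-\rho}\ge\log(1/\delta)$ for large $n$. By Lemma~\ref{lem:holder}(c), describing $F$ to within $\delta$ on one such cube takes at most $C(W/K)^d\delta^{-\rho}$ bits. Altogether $H(\delta)\le B+(C\theta+o(1))\delta^{-\rho}$. This contradicts \eqref{eq:excess} when $\theta$ is small, and proves the claim.

Fix such an $F$. Let $V$ be uniform on $\{-m,\dots,m\}^N$, take $f=f_{F,V}$ as the true density, and put $U=V+\xi$. Given $(V,\xi)$, the modified sample has density $(f_{F,U}+f_0)/2$. Therefore $\tilde f$ is conditionally independent of $\xi$ given $U$. Given $U$, the $\xi_j$ are independent. Those with $|U_j|<m$ keep their original law, because the three possible values of $V_j$ have the same prior probability.

We have $\p[|U_j|\ge m]\le4/(2m+1)$. By Markov's inequality, with probability at least $1-\theta$ there are at most $\theta N/2$ indices with $|U_j|\ge m$. Condition on $(U,\tilde f)$ in this event. At least $\theta N/2$ cells are poor for $(F,U,\tilde f)$ and have $|U_j|<m$. In each of them choose $x_j\in\Gamma_j$ with $|\tilde f-f_{F,U}|(x_j)>(1-\theta)\delta$. Then
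\[
(\tilde f-f)(x_j)=(\tilde f-f_{F,U})(x_j)+\gamma\xi_j\phi_j(x_j),\qquad|\phi_j(x_j)|=1 .
\]
For one of the two values $\xi_j=\pm1$, the right side has absolute value at least $(1-\theta)\delta+\gamma$. The conditional probability that this happens in none of these cells is at most $(1-\pi)^{\theta N/2}=o(1)$, since $N\pi\to\infty$. So the risk, averaged over $V$, is at least
\[
(1-\theta-o(1))\big((1-\theta)\delta+\gamma\big)\ge(1-C\eta)(\sigma_n+e_B).
\]
For $B=\infty$, the same argument applies with $\delta=0$, any $F$, all cells treated as poor, and any fixed points $x_j\in\Gamma_j$.

\medskip
\emph{Part (ii).} Let $\hat f$ be $g_1$ computed from the original sample. It satisfies Assumption~\ref{ass} by Lemma~\ref{lem:kde}. Cut $[1/4,3/4]^d$ into at least $2^{d+1}q$ equal cubes of side $W\asymp q^{-1/d}$. Since $q\le cn^\nu$, we have $W\ge b_1$. Let $\phi_j$ be the copy in cube $j$ of a fixed smooth bump with mean zero and sup norm one. For a small constant $c'$, every $f_j=f_0+c'W^\beta\phi_j$ lies in $\cP$.

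An evaluation of $\hat f$ depends only on the observations in a window of side $b_1$, which meets the interiors of at most $2^d$ cubes. So for some $j$, under $f_0$, all the windows miss the interior of cube $j$ with probability at least $1/2$. Couple samples from $f_0$ and $f_j$ so that they differ only inside that cube, and use the same random bits in the encoder. With probability at least $1/2$, the two runs return the same $\tilde f$. Hence the risks at $f_0$ and $f_j$ sum to at least $c'W^\beta/2$. \qed

\section{\uppercase{The entropy of Kolmogorov and Tikhomirov}}\label{sec:KT}

Both main proofs exchange a small fraction of the accuracy for a small fraction of the bits. The estimate $H(\delta)\asymp\delta^{-\rho}$ is too coarse for this purpose, so we show directly that $H$ has no flat stretches.

\begin{lemma}\label{lem:growth}
For every $\eta\in(0,1)$ there is $c_\eta>0$ such that $H((1-\eta)\delta)\ge H(\delta)+c_\eta\delta^{-\rho}$ for all small $\delta$.
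\end{lemma}

\begin{proof}
Put $a=1-\eta/2$. Choose $\lambda<1$ so close to $1$ that $a\lambda^\beta\ge1-\eta$ and $L_1:=aL+(1-a\lambda^{\beta+d})L_0<L$. In a fixed closed cube inside $(\lambda,1)^d$, place $N\ge c_\eta\delta^{-\rho}$ disjoint cubes of side $(\kappa\delta)^{1/\beta}$, where $\kappa=\kappa(\eta)$ is large. Let $\phi_j$ be the copy in cube $j$ of a fixed smooth bump with mean zero and sup norm one. For $f\in\cP$ and $v\in\{-1,1\}^N$, consider
\[
F_{f,v}=a\lambda^\beta f(\cdot/\lambda)+(1-a\lambda^{\beta+d})f_0+\delta\sum_jv_j\phi_j .
\]
It integrates to one and is nonnegative for small $\delta$. By Lemma~\ref{lem:holder}(d), $[F_{f,v}]\le L_1+C/\kappa\le L$. So $F_{f,v}\in\cP$.

The first term vanishes on the supports of the bumps. Functions with different $v$ are therefore at least $2\delta$ apart, and no ball of radius $(1-\eta)\delta$ contains two of them. For fixed $v$, a cover of $\{F_{f,v}:f\in\cP\}$ at this radius yields a cover of $\cP$ at radius $(1-\eta)\delta/(a\lambda^\beta)\le\delta$. Hence at least $2^N2^{H(\delta)}$ balls are needed.
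\end{proof}

With Lemma~\ref{lem:holder}(c), this recovers $H(\delta)\asymp\delta^{-\rho}$ and $e_B\asymp B^{-\beta/d}$. \citet{TLR} derived the upper bound on $H$ from their interpolant, up to a logarithm. Our construction attains $H$ itself.

\begin{corollary}
For every $\eta>0$ and all small $\delta$, each $f\in\cP$ can be stored in $\lceil H(\delta)\rceil$ bits so that any value $f(x)$ can be recovered to within $(1+\eta)\delta$ in $O(1)$ operations on words of $O(\log(1/\delta))$ bits.
\end{corollary}

\begin{proof}
The proof of Theorem~\ref{thm:main} uses only the tail bound at the density at hand, so it applies to the exact oracle $\hat f=f$. Take $B=\lceil H(\delta)\rceil$, so that $e_B\le\delta$. Take $n$ polynomial in $1/\delta$ with $\sigma_n\le\eta\delta$. The converter is deterministic, so its error is at most $(1+\eta)^2\delta$. Now rescale $\eta$.
\end{proof}

\appendix
\section{\uppercase{Properties of H\"older functions}}

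The facts below are standard. We state them in the form used above.

\begin{lemma}\label{lem:holder}
Let $S$ be a cube of side $t$.
\begin{enumerate}
\item[(a)] If $T$ is the Taylor polynomial of degree $\ell$ of $w$ at a point of $S$, then $\norm{w-T}_S\le Ct^\beta[w]_S$. In particular, $\cP$ is uniformly bounded.
\item[(b)] For $|s|\le\ell$, we have $\norm{D^sw}_S\le Ct^{-|s|}(\norm{w}_S+t^\beta[w]_S)$.
\item[(c)] For $0<a\le t^\beta$, the class $\{w:[w]_S\le L,\ \norm{w}_S\le M\}$ can be covered by $2^k$ sup-norm balls of radius $a$, with $k\le C\big(t^da^{-\rho}+\log(2+M/a)\big)$.
\item[(d)] Let $\phi$ be smooth with compact support in $(0,1)^d$, and let $\phi_j$ be its copies in cubes of side $t$ with disjoint interiors. Then $[\sum_jv_j\phi_j]\le C_\phi t^{-\beta}|v|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling we may take $t=1$. Part (a) is Taylor's theorem. For $f\in\cP$, the Taylor polynomial at the origin vanishes, which gives the uniform bound.

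For (b), part (a) gives $\norm{T}_S\le\norm{w}_S+C[w]_S$. This bounds the coefficients of $T$, and hence the derivatives of $w$ at the base point, which is arbitrary.

For (c), we use the theorem of \citet{KT59}: the functions on the unit cube whose derivatives up to order $\ell$ and whose seminorm $[\cdot]$ are bounded by a constant have sup-norm entropy $O(a^{-d/\beta})$ at radius $a\le1$. By (a) and (b), it applies to $w-T$ at radius $a/2$. Rounding the coefficients of $T$ takes a further $C\log(2+(M+C)/a)$ bits.

For (d), each derivative of order $\ell$ of the sum is bounded and Lipschitz with constant $C_\phi|v|_\infty$, and $\min(1,x)\le x^\alpha$ for $x\ge0$.
\end{proof}

\begin{lemma}\label{lem:kde}
Fix a bounded kernel of order $\ell$ supported in $[-1/2,1/2]^d$. There are $c_1,C_1>0$, depending only on $\beta,d,L$ and the kernel, such that the kernel estimator $\hat g$ with bandwidth $b\le1$, built from $n$ draws from $g\in\cP$, satisfies
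\[
\p\big[|\hat g(y)-g(y)|>t\big]\le2\exp(-c_1nb^dt^2)\qquad\text{for all $y$ and } C_1b^\beta\le t\le1 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:holder}(a), the bias is at most $C_1b^\beta/2\le t/2$. The estimator is an average of $n$ independent terms whose absolute values and variances are at most $Cb^{-d}$. Bernstein's inequality gives the claim.
\end{proof}

\end{document}
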